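\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fil}{\mathrm{Fil}}
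\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Bigwedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\logHH}{logHH}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\chr}{char}

\title[The exact range of the logarithmic HKR-theorem]{The exact range of the Hochschild--Kostant--Rosenberg theorem for logarithmic Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the logarithmic Hochschild--Kostant--Rosenberg theorem holds for a map of pre-log rings $(R,P)\to(A,M)$ with $A$ noetherian. Nothing is assumed of $R$, of the monoids, or of the map. The answer is a numerical condition on the fibers of Gabber's cotangent complex. In positive residue characteristic their higher homotopy must vanish, while in residue characteristic zero even classes are allowed up to a bound given by the depth. In particular, the theorem holds for some maps whose module of differentials is not flat. Among the consequences, an arbitrary homomorphism of noetherian rings is regular if and only if it satisfies the Hochschild--Kostant--Rosenberg theorem.
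\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a map of commutative rings $R\to A$, the identification of $\Omega^1_{A/R}$ with $\HH_1(A/R)$ extends to a map of graded rings $\Omega^*_{A/R}\to\HH_*(A/R)$. The Hochschild--Kostant--Rosenberg (HKR) theorem \cite{HKR62} says that this map is bijective when $A$ is smooth over $R$.

Binda, Lundemo, Park and {\O}stv{\ae}r \cite[Theorem 1.1]{BLPO} extended this to Rognes' log Hochschild homology \cite{Rog09}. For a map of pre-log rings $(R,P)\to(A,M)$, they filter $\logHH((A,M)/(R,P))$ by the derived exterior powers $(\Bigwedge^q_A\bL)[q]$ of Gabber's cotangent complex $\bL=\bL_{(A,M)/(R,P)}$. They deduce that
\begin{equation}\label{eq:hkr}
\Phi_*\colon\Omega^*_{(A,M)/(R,P)}\longrightarrow\logHH_*((A,M)/(R,P))
\end{equation}
is an isomorphism if the map is derived log smooth, or more generally if $\bL$ is a projective module \cite[Corollary 5.16]{BLPO}.

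Our main result replaces this hypothesis by a necessary and sufficient one. For a prime $\fp$ of $A$ with residue field $k(\fp)$, set
\[
b_i(\fp):=\dim_{k(\fp)}\pi_i(\bL\otimes_Ak(\fp))\in\bN\cup\{\infty\}.
\]

\begin{theorem}[Theorem \ref{thm:criterion}]\label{thm:main}
Let $(R,P)\to(A,M)$ be any map of pre-log rings such that $A$ is noetherian. The following are equivalent.
\begin{enumerate}
\item The map $\Phi_*$ is an isomorphism.
\item The map $\Phi_*$ is surjective.
\item The derived exterior power $\Bigwedge^q_A\bL$ is discrete for every $q$.
\item For every prime $\fp$ of $A$:
\begin{itemize}
\item if $\chr k(\fp)>0$, then $b_i(\fp)=0$ for all $i>0$;
\item if $\chr k(\fp)=0$, then $b_i(\fp)=0$ for all odd $i$, and
$\sum_{i>0}i\,b_i(\fp)\le\depth A_\fp$.
\end{itemize}
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(3) says that the HKR-theorem never holds by cancellation in the Andr\'e--Quillen spectral sequence. This is false for non-noetherian $A$, see Example \ref{ex:nonnoeth}. Condition (4) is strictly weaker than flatness of $\bL$. In Example \ref{ex:nonflat} we realize, at the closed point of a regular local ring, every sequence $(b_i)_{i>0}$ that it permits. The simplest instance satisfies the HKR-theorem although $\Omega^1$ is the injective hull of the residue field of a two-dimensional regular local ring.

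\subsection{Noetherian pre-log rings}
Call a pre-log ring \emph{noetherian} if its ring is noetherian and its monoid is finitely generated. For maps between such, which need not be flat or of finite type, the criterion simplifies.

\begin{theorem}\label{thm:noeth}
Let $(R,P)\to(A,M)$ be a map of noetherian pre-log rings.
\begin{enumerate}
\item The map $\Phi_*$ is an isomorphism if and only if $\bL$ is a flat module in degree zero. In particular, a homomorphism of noetherian rings $R\to A$ is regular if and only if $\Omega^*_{A/R}\to\HH_*(A/R)$ is an isomorphism.
\item Suppose that $\Spec A$ is connected and that $A$ is not a $\bQ$-algebra. If $\Phi_n$ is surjective for all $n\gg0$, then $\Phi_*$ is an isomorphism.
\end{enumerate}
\end{theorem}

For maps of finite type, derived log smoothness means that $\bL$ is a finitely generated projective module, and we obtain vanishing criteria.

\begin{theorem}\label{thm:finitetype}
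Let $(R,P)\to(A,M)$ be a map of pre-log rings with $R$ noetherian, $A$ of finite type over $R$, $\Spec A$ connected, and $P$ and $M$ fine. Write $\logHH_n$ for $\logHH_n((A,M)/(R,P))$.
\begin{enumerate}
\item If $\logHH_n=0$ for one even and one odd $n>0$, then the map is log smooth.
\item If $A$ is not a $\bQ$-algebra, then $\logHH_n=0$ for $n\gg0$ if and only if the map is derived log smooth.
\item If $A$ is a $\bQ$-algebra, then $\logHH_n=0$ for $n\gg0$ if and only if $\bL$ is a finite sum of even shifts of finitely generated projective modules.
\end{enumerate}
\end{theorem}

The log blow-up of a log point shows that (1) cannot be strengthened to derived log smoothness, and that (2) fails over $\bQ$; see Example \ref{ex:blowup}.

\begin{remark}
Without log structures, converses to the HKR-theorem have a long history, recounted in the introduction of \cite{AI05}. For flat algebras essentially of finite type, Andr\'e \cite{And74a} deduced smoothness from the bijectivity of $\Phi_*$ together with the projectivity of $\Omega^1$. In the same setting, two vanishing groups of different parity imply smoothness. This is due to Avramov--Vigu\'e-Poirrier \cite{AV92} over a field, to the Buenos Aires Cyclic Homology Group \cite{BACH94} over a field of characteristic zero, and to Rodicio \cite{Rod95} in general. Avramov--Iyengar \cite{AI00}, \cite{AI05} treat finite generation and coefficients. These vanishing criteria rest on $A\otimes_RA$ being a discrete noetherian ring. Its logarithmic counterpart in Theorem \ref{thm:main} is in general neither discrete nor noetherian.

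A different log Hochschild homology, with its own HKR-theorem for log smooth maps, is studied by Olsson \cite{Ols24} and by Hablicsek--Herr--Leonardi \cite{HHL}. Stahl \cite{Sta26} compares the two theories. Here we only consider the one of \cite{Rog09} and \cite{BLPO}.
\end{remark}

\subsection{Stabilized Hochschild homology}
The classical converses are proved by exhibiting cycles $x_1\cdots x_e\gamma_m(w)$, where the $x_i$ minimally generate $\Omega^1$ and $\gamma_m(w)$ is a divided power; see \cite[\S 2]{AI05}. We use cycles of the same shape, but two difficulties arise. First, Nakayama's lemma is not available, so the cycles only exist with coefficients in a Koszul complex, and surjectivity of $\Phi_*$ does not pass to such coefficients. Second, $\Omega^1$ may have infinite rank, so there is no top form, and classes of high degree contradict nothing.

We deal with both by passing to the colimit of Hochschild homology along multiplication by more and more one-forms, as in the construction of a semi-infinite wedge. With coefficients in local cohomology, surjectivity of $\Phi_*$ forces this colimit to be bounded (Proposition \ref{prop:bounded}). Boundedness does pass to Koszul coefficients, where it can be tested against explicit cycles (Proposition \ref{prop:cycles}). What remains is a question over a field, which is settled in Section \ref{sec:field}.

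\subsection{Notation and conventions}
Rings and monoids are commutative, and discrete unless called animated or simplicial. Tensor products, Hochschild homology, and the functors $\Bigwedge^q$ and $\Sym^q$ are derived, except for tensor products of explicit chain-level models. Grading is homological. A complex $X$ is \emph{$n$-connective} if $\pi_iX=0$ for $i<n$, and $\sup X:=\sup\{i\mid\pi_iX\neq0\}$. We write $\Lambda(x_\alpha)$ for the exterior algebra on variables of odd degree. Index sets are totally ordered, and $x_I$ denotes the ordered product of the $x_\alpha$ with $\alpha$ in a finite set $I$.

\section{Augmented algebras and the HKR-filtration}\label{sec:aug}

The proof of Theorem \ref{thm:main} uses log geometry only through the description of $\logHH$ as a derived self-intersection. We therefore work with augmented algebras.

\subsection{The setting}\label{subsec:setting}
Let $A$ be a ring and let $A\to B\to A$ be an augmented animated $A$-algebra, with derived module of indecomposables $Q_A(B)$. Put
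\[
H=H(B):=A\otimes_BA,\qquad \bL:=Q_A(B),\qquad \Omega^n:=\pi_0\Bigwedge^n_A\bL,
\]
and define $b_i(\fp)$ as in the introduction. The formation of $H$ and $\bL$ commutes with colimits in $B$ and with base change in $A$. As the suspension of $B$, the algebra $H$ has a counital coproduct $\Delta\colon H\to H\otimes_AH$, which is a map of animated rings.

For a map of pre-log rings, take the replete diagonal
\[
B=(A\otimes_RA)\otimes_{\bZ[M\oplus_PM]}\bZ[(M\oplus_PM)^{\rep}].
\]
Then $H=\logHH((A,M)/(R,P))$ and $\bL$ is Gabber's cotangent complex \cite[Definition 5.3, Proposition 3.17]{BLPO}. The map \eqref{eq:hkr} is the multiplicative extension of an isomorphism $\Omega^1\cong\pi_1H$ \cite[Proposition 5.13]{BLPO}. Its injectivity and surjectivity in a given degree do not depend on the choice of that isomorphism.

The following is essentially due to Quillen \cite{Qui70}; compare \cite[Theorem 5.15]{BLPO}.

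\begin{proposition}\label{prop:filtration}
There is a natural multiplicative descending filtration $\Fil^\bullet$ on $H=\Fil^0$, compatible with base change, such that $\Fil^1$ is the augmentation ideal, $\Fil^q$ is $q$-connective, and $\gr^*\simeq\bigoplus_q(\Bigwedge^q_A\bL)[q]$ as graded algebras. If $A$ is a $\bQ$-algebra, the filtration splits.
\end{proposition}

\begin{proof}
For a polynomial algebra $B$, the ring $\pi_*H$ is naturally the exterior algebra on the free module $\bL$. Take the Whitehead filtration and left Kan extend. For the splitting, consider the natural maps
\[
H\longrightarrow H^{\otimes q}\longrightarrow(\gr^1)^{\otimes q}\longrightarrow\gr^q
\]
given by the iterated coproduct, the projection, and the product. For polynomial $B$ the composite is multiplication by $q!$ on $\pi_q$, since classes of degree one are primitive. Over $\bQ$ these maps thus give a filtered equivalence $H\simeq\bigoplus_q\gr^q$ for polynomial $B$, and hence for all $B$.
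\end{proof}

It follows that $\pi_n\Fil^n=\Omega^n$ and $\pi_1H=\Omega^1$, and that the map $\Phi_n\colon\Omega^n\to\pi_nH$ given by the product is induced by $\Fil^n\to H$. For $N\ge0$, consider the condition
\begin{equation}\tag{$V_N$}\label{eq:V}
\pi_i\Bigwedge^q_A\bL=0\quad\text{whenever $i>0$ and $i+q\ge N$.}
\end{equation}

\begin{lemma}\label{lem:easy}
If \eqref{eq:V} holds, then $\pi_j(H/\Fil^n)=0$ for $j\ge n\ge N$, and $\Phi_n$ is bijective for $n\ge N$. If $A$ is a $\bQ$-algebra and $\Phi_n$ is surjective for $n\ge N$, then \eqref{eq:V} holds.
\end{lemma}

\begin{proof}
Under \eqref{eq:V} we have $\pi_j\gr^q=\pi_{j-q}\Bigwedge^q_A\bL=0$ for $q<n\le j$ and $n\ge N$, which gives the first claim. Over $\bQ$, the cokernel of $\Phi_n$ is $\bigoplus_{q<n}\pi_{n-q}\Bigwedge^q_A\bL$.
\end{proof}

\subsection{Local cohomology}\label{subsec:local}
Let $(A,\fm,k)$ be a noetherian local ring of dimension $d$, and put $\Gamma=\Gamma_A:=R\Gamma_\fm(A)$. An $A$-module is called \emph{torsion} if it is supported at $\fm$. The homotopy of $\Gamma$ is torsion and lies in degrees $[-d,0]$, and $\sup\Gamma=-\depth A$. Part (2) below is a form of the Auslander--Buchsbaum formula.

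\begin{lemma}\label{lem:local}
Let $X$ be a connective $A$-module.
\begin{enumerate}
\item If $\pi_iX$ is torsion for all $i\ge n$, then $\pi_i(X\otimes\Gamma)\to\pi_iX$ is bijective for $i\ge n$.
\item If $s:=\sup(X\otimes k)<\infty$, then $\sup(X\otimes\Gamma)=s-\depth A$.
\item A connective module $X$ over any noetherian ring $A$ is discrete if and only if $\sup(X_\fp\otimes\Gamma_{A_\fp})\le0$ for all primes $\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tensoring with $\Gamma$ fixes complexes with torsion homotopy and does not increase $\sup$. Applied to $\tau_{\ge n}X$ and $\tau_{<n}X$, this gives (1).

For (2), let $W\neq0$ be a torsion module. It is a filtered union of modules of finite length, so $\sup(X\otimes W)\le s$. Choose an embedding $k\subset W$. The same bound for $W/k$ shows that $\sup(X\otimes W)=s$. Now use the Postnikov filtration of $\Gamma$.

In (3) the condition is clearly necessary. If $X$ is not discrete, apply (1) with $n=1$ at a minimal prime of the support of $\bigoplus_{i>0}\pi_iX$.
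\end{proof}

\section{The Hochschild algebra over a field}\label{sec:field}

In this section $A=k$ is a field. Then $\fh:=\pi_*H$ is a connected graded commutative Hopf algebra. We write $\Ind_n\fh$ for the degree $n$ part of $\fh_+/\fh_+^2$, and $b_i:=\dim_k\pi_i\bL$.

\begin{definition}
We say that $\fh$ is \emph{odd-finite} if $\Ind_n\fh=0$ for all even $n$ and $\bigoplus_{n\ge3}\Ind_n\fh$ is finite-dimensional. No condition is imposed on $\fh_1$.
\end{definition}

\begin{proposition}\label{prop:field}
Suppose that $\fh$ is odd-finite.
\begin{enumerate}
\item If $\chr k=0$, then $b_i=0$ for all odd $i$, and $\sum_{i>0}b_i<\infty$.
\item If $\chr k>0$, then $b_i=0$ for all $i>0$.
\end{enumerate}
\end{proposition}

The proof is given after a lemma on divided powers.

\subsection{Divided powers}
The normalized complex $\Nm(S)$ of a simplicial ring $S$ is a strictly graded commutative dg algebra under the shuffle product. Its elements of positive even degree have natural divided powers \cite{Car55}, \cite{Ric09}. They satisfy
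\[
w^m=m!\,\gamma_m(w),\qquad d\gamma_m(w)=dw\cdot\gamma_{m-1}(w),\qquad
\gamma_m(w+w')=\sum_j\gamma_j(w)\gamma_{m-j}(w'),
\]
and $\gamma_m(ab)=0$ if $a$ and $b$ have odd degree and $m\ge2$. These operations descend to $\pi_*S$, because homologous $r$-cycles define homotopic maps $\Sym(\bZ[r])\to S$.

The next lemma belongs to the structure theory of Hopf algebras with divided powers \cite{And71}. We include a proof since $\fh$ need not be of finite type.

\begin{lemma}\label{lem:hopf}
Let $(x_\alpha)$ be elements of odd degree in $\fh$ that are linearly independent in $\Ind\fh$.
\begin{enumerate}
\item The map $\Lambda(x_\alpha)\to\fh$ is injective.
\item Let $r>0$ be even, and suppose that the $x_\alpha$ form a basis of $\Ind_{<r}\fh$. If $v\in\fh_r$ is nonzero in $\Ind_r\fh$, then $x_I\gamma_m(v)\neq0$ for all finite $I$ and all $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard a functional $\varphi$ on $\Ind_n\fh$ as a functional on $\fh$. Then $\theta_\varphi:=(\varphi\otimes\id)\Delta$ is a graded derivation of degree $-n$. It vanishes on $\fh_{<n}$ and equals $\varphi$ on $\fh_n$.

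For (1), we may assume that the family is finite and use induction on its size. Let $x$ be a member of maximal degree. Choose $\varphi$ with $\varphi(x)=1$ vanishing on the other members. If $a+xb=0$, with $a$ and $b$ polynomials in the other members, then applying $\theta_\varphi$ gives $b=0$, and hence $a=0$.

For (2), choose $\varphi$ with $\varphi(v)=1$, and write
\[
\Delta v=1\otimes v+u,\qquad u=v\otimes1+\sum_ja_j\otimes a_j',
\]
where $a_j$ and $a_j'$ are scalar multiples of nonconstant monomials in the $x_\alpha$. Each $a_j\otimes a'_j$ is a product of two elements of odd degree, so its higher divided powers vanish. For $l\ge2$ it follows that $\gamma_l(u)$ lies in $(\fh_+^2+\fh_{>r})\otimes\fh$, and so is killed by $\varphi\otimes\id$. Since $\Delta$ preserves divided powers, we get $\theta_\varphi\gamma_m(v)=\gamma_{m-1}(v)$. Thus $\theta_\varphi^m(x_I\gamma_m(v))=x_I$, which is nonzero by (1).
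\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:field}]
By Lemma \ref{lem:hopf}(1), $\fh$ is an exterior algebra on generators of odd degree. Lift a basis of $\pi_0\bL$ to the augmentation ideal of $\pi_0B$. This gives a map $k[X]\to B$ from a polynomial ring. Replace $B$ by $B\otimes_{k[X]}k$. This replaces $\bL$ by $\tau_{\ge1}\bL$. Since $\fh$ is free over $\pi_*H(k[X])=\Lambda(\fh_1)$, it replaces $\fh$ by $\fh/(\fh_1)$. We may therefore assume that $\bL$ is $1$-connective and that $\fh$ is finite-dimensional.

In characteristic zero, Proposition \ref{prop:filtration} identifies $\fh$ additively with the free graded commutative algebra on $\pi_*(\bL[1])$. This proves (1).

Now let $\chr k=p>0$. We first reduce to the case $\pi_0B=k$. Choose a map $\Sym(V)\to B$ of augmented algebras, with $V$ a vector space, that is surjective on $\pi_0$. Then $B':=B\otimes_{\Sym(V)}k$ has $\pi_0B'=k$, and $Q_k(B')\simeq\bL\oplus V[1]$ because $\pi_0\bL=0$. By the Hurewicz isomorphism $\pi_1B'\cong\pi_1Q_k(B')$, the summand $V[1]$ is realized by a map $\Sym(V[1])\to B'$. Put $B'':=B'\otimes_{\Sym(V[1])}k$. The map $B\to B''$ is an equivalence on indecomposables, and hence on $H$ by Proposition \ref{prop:filtration}. So we may replace $B$ by $B''$.

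Suppose that $\bL\neq0$. Then $C:=\Nm(B)$ has homology in some positive degree. Choose cycles $Y$ of positive even degree that map to a basis of the even part of $\Ind\pi_*C$. Let $f\colon k[Y]\to C$ be the resulting map from the polynomial algebra with zero differential. It is not a quasi-isomorphism. This is clear if $Y$ is empty, and otherwise $y^p=p!\,\gamma_p(y)=0$ in $C$ for $y\in Y$.

Let $r\ge1$ be the least degree in which $\cone(f)$ has homology. Then $r$ is odd. Indeed, if $r$ were even, then $k[Y]_{r-1}=0$, and $\pi_rf$ would be surjective by the choice of $Y$ and the surjectivity of $\pi_{<r}f$.

Consider the map of algebras $g\colon k\otimes_{k[Y]}k\to k\otimes_Ck\simeq H$. The bar filtration on $\cone(g)$ has graded pieces
\[
\cone\bigl(k[Y]_+^{\otimes n}\to C_+^{\otimes n}\bigr)[n],\qquad n\ge1.
\]
Both augmentation ideals are $1$-connective, so the $n$-th piece is $(r+2n-1)$-connective. Hence $\cone(g)$ is $(r+1)$-connective, and $\pi_{r+1}\cone(g)\cong\pi_r\cone(f)\ne0$. Up to sign, the connecting map on this group is the composite
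\[
\pi_r\cone(f)\longrightarrow(k[Y]_+)_{r-1}\longrightarrow\Tor^{k[Y]}_r(k,k),
\]
where the second map is the homology suspension. The first map lands in the kernel of $\pi_*f$, which consists of decomposable elements by the choice of $Y$. The suspension kills decomposables, so the composite vanishes. Therefore the ring map $\pi_*g$ is surjective in degrees $\le r$ but not in degree $r+1$. It follows that $\Ind_{r+1}\fh\neq0$. As $r+1$ is even, this is a contradiction.
\end{proof}

\section{Stabilized Hochschild homology}\label{sec:stable}

In this section $(A,\fm,k)$ is a local ring, $B$ is an augmented animated $A$-algebra, and $\fh:=\pi_*(H\otimes_Ak)$. If $A$ is noetherian, its \emph{Koszul algebra} is the animated ring $A\otimes_{\bZ[t_1,\dots,t_d]}\bZ$, where the $t_i$ map to a fixed system of parameters.

\subsection{Exterior models}
Let $K$ be either $A$ or, if $A$ is noetherian, the Koszul algebra. Represent $H$ and $K$ by simplicial $A$-algebras that are levelwise polynomial, the first one augmented. Then $D:=\Nm(H\otimes_AK)$ is an augmented dg algebra over $\Nm(K)$. The reduction map $D\to\Nm(H\otimes_Ak)$, written $w\mapsto\bar w$, preserves products and divided powers. By the Eilenberg--Zilber theorem, it identifies its target with the derived base change of $D$ along $\Nm(K)\to k$.

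\begin{definition}
An \emph{exterior model of level $n$} is a map
\[
f\colon E=\Nm(K)\otimes\Lambda(\xi_\alpha)\longrightarrow D
\]
of augmented dg $\Nm(K)$-algebras, where the augmentation ideal $E_+$ is generated by variables $\xi_\alpha$ of odd degree less than $n$, such that
\begin{enumerate}
\item the differential of $\bar E:=k\otimes_{\Nm(K)}E$ is zero, and
\item the classes $x_\alpha\in\fh$ of the $\overline{f(\xi_\alpha)}$ form a basis of $\Ind_{<n}\fh$.
\end{enumerate}
A finite set $I$ of indices is \emph{closed} if $E_I:=\Nm(K)\otimes\Lambda(\xi_\alpha\mid\alpha\in I)$ is a subcomplex of $E$.
\end{definition}

Each $d\xi_\alpha$ involves finitely many variables, all of degree smaller than that of $\xi_\alpha$. Hence every finite set of indices lies in a closed one.

\begin{lemma}\label{lem:model}
Let $f$ be an exterior model of level $n$, and put $Z:=\cone(E_+\to D_+)$.
\begin{enumerate}
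\item If $K$ is the Koszul algebra, then $Z$ is $n$-connective.
\item If $Z$ is $n$-connective, then every element of $\Ind_n\fh$ is represented by a cycle $\bar w$, where $w\in D_+$ and $dw=f(z)$ for a cycle $z\in E_+$ whose image in $\bar E$ is zero.
\item If $I$ is closed, then $x_I$ lifts to $\pi_*(H\otimes K)$. If moreover $n$ is even, $w$ and $z$ are as in \textup{(2)}, and $z\in E_I$, then $x_I\gamma_m([\bar w])$ lifts to $\pi_*(H\otimes K)$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\bar E\to\fh$ is injective by Lemma \ref{lem:hopf}(1). It is surjective in degrees less than $n$, and its image in degree $n$ consists of the decomposables. So the derived base change $\bar Z$ of $Z$ to $k$ is $n$-connective, with $\pi_n\bar Z=\Ind_n\fh$. For the Koszul algebra, the maximal ideal of $\pi_0K$ is nilpotent, so Nakayama's lemma applies to the lowest homotopy module of $Z$. This proves (1).

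If $Z$ is $n$-connective, then $\pi_nZ\to\pi_n\bar Z$ is surjective. A class in $\pi_nZ$ is given by a pair $(w,z)$ with $dz=0$ and $dw=f(z)$. The image of $z$ in $\bar E$ maps to zero in $\fh$, so it vanishes. This proves (2).

For $\alpha\in I$, the element $d\xi_\alpha$ lies in the ideal generated by the $\xi_\beta$ with $\beta\in I\setminus\{\alpha\}$. Hence $d\xi_I=0$. If $z\in E_I\cap E_+$, then $\xi_Iz=0$, so
\[
d\bigl(f(\xi_I)\gamma_m(w)\bigr)=\pm f(\xi_Iz)\,\gamma_{m-1}(w)=0.\qedhere
\]
\end{proof}

Level two already gives the analogue of the vanishing criteria of \cite{AV92} and \cite{Rod95}.

\begin{proposition}\label{prop:gaps}
Suppose that $\Omega^1$ is finitely generated and that $\pi_nH=0$ for one even and one odd $n>0$. Then $b_1(\fm)=0$.
\end{proposition}

\begin{proof}
Take $K=A$. Cycles representing $e$ minimal generators of $\Omega^1=\pi_1H$ define an exterior model of level $2$ for which $Z$ is $2$-connective. Since $\Fil^2$ is $2$-connective, the map $\fh_2\to\pi_2(\gr^1\otimes k)=\pi_1(\bL\otimes k)$ is surjective, and it kills decomposables. So if $b_1(\fm)\ne0$, then $\Ind_2\fh\neq0$. Lemmas \ref{lem:model} and \ref{lem:hopf} now give $\pi_nH\neq0$ for $0\le n\le e$ and for $n=e+2m$, $m\ge0$. This covers all $n\ge0$ of the parity of $e$.
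\end{proof}

\subsection{Stabilization}
For the rest of this section, $A$ is noetherian of dimension $d$ and $K$ is the Koszul algebra. Choose elements $x_\sigma\in\Omega^1=\pi_1\Fil^1$, for $\sigma\in\Sigma$, lifting a basis of $\Omega^1/\fm\Omega^1$. They need not generate $\Omega^1$, and $\Sigma$ may be infinite.

\begin{definition}
For a complex $X$ of $A$-modules and $u\in\bZ$, set
\[
T_u(X):=\varinjlim_{J}\,\pi_{|J|+u}(H\otimes X).
\]
Here $J$ runs over the finite subsets of $\Sigma$. The transition map for $J\subset J'$ is multiplication by $\pm x_{J'\setminus J}$, with the sign for which $\pm x_{J'\setminus J}\,x_J=x_{J'}$ in the exterior algebra over $\bZ$. For $v\ge0$, set likewise
\[
F^v_u(X):=\varinjlim_J\,\pi_{|J|+u}(\Fil^{|J|+v}\otimes X),\qquad
G^v_u(X):=\varinjlim_J\,\pi_{|J|+u}(\gr^{|J|+v}\otimes X).
\]
\end{definition}

All three functors commute with filtered colimits in $X$ and take cofiber sequences to exact sequences. Replacing $X$ by $X[j]$ replaces $u$ by $u-j$. There are exact sequences
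\begin{equation}\label{eq:FG}
F^{v+1}_u(X)\longrightarrow F^v_u(X)\longrightarrow G^v_u(X).
\end{equation}
The point of the definition is that stabilization doubles the connectivity of the HKR-filtration. Recall the complex $\Gamma$ from Section \ref{subsec:local}.

\begin{lemma}\label{lem:slope}
We have $F^v_u(\Gamma)=0$ for $u<2v-d$.
\end{lemma}

\begin{proof}
We first show that $G^v_u(k)=0$ for $u<2v$. Write $\bL\otimes k\simeq k^{\oplus\Sigma}\oplus L'$ with $L'$ $1$-connective. Then
\[
\pi_*(\gr^*\otimes k)\cong\Lambda(x_\sigma)\otimes_k\bigoplus_{s\ge0}\pi_*\bigl((\Bigwedge^s_kL')[s]\bigr),
\]
and $(\Bigwedge^s_kL')[s]$ is $2s$-connective by d\'ecalage \cite[I.4.3.2.1]{Ill71}. So $\pi_{|J|+u}(\gr^{|J|+v}\otimes k)$ is spanned by elements $x_I\otimes c$, where $c$ has weight $s$ and degree $t\ge2s$, and
\[
|I|+s=|J|+v,\qquad |I|+t=|J|+u.
\]
If $I\subset J$, then $s\ge v$, and so $u-v=t-s\ge s\ge v$. Thus $u<2v$ forces $I\not\subset J$. In that case $x_I\otimes c$ is killed by the transition map to $J\cup I$. This proves the claim.

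By d\'evissage and filtered colimits, $G^v_u(W)=0$ for $u<2v$ and every torsion module $W$. Hence $G^v_u(\Gamma)=0$ for $u<2v-d$. Finally, $\Fil^n\otimes\Gamma$ is $(n-d)$-connective, so $F^{v}_u(\Gamma)=0$ for $v>u+d$. The lemma follows from \eqref{eq:FG} by descending induction on $v$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Suppose that $\Phi_n$ is surjective for $n\ge N$, and that \eqref{eq:V} holds after localization at every prime $\fp\ne\fm$. Then $T_u(K)=0$ for $u>N+2d$.
\end{proposition}

\begin{proof}
Let $n\ge N$. By Lemma \ref{lem:easy}, the modules $\pi_j(H/\Fil^n)$ are torsion for $j\ge n$. By Lemma \ref{lem:local}(1), the second map in
\[
\pi_n(H\otimes\Gamma)\longrightarrow\pi_n((H/\Fil^n)\otimes\Gamma)\longrightarrow\pi_n(H/\Fil^n)
\]
is bijective. The composite factors through $\pi_nH\to\pi_n(H/\Fil^n)$, which is zero because $\Phi_n$ is surjective. So the first map vanishes, and $\pi_n(\Fil^n\otimes\Gamma)\to\pi_n(H\otimes\Gamma)$ is surjective.

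Taking $n=|J|+u$ and passing to the colimit, we find that $F^u_u(\Gamma)\to T_u(\Gamma)$ is surjective for $u\ge N$. Its source vanishes for $u>d$ by Lemma \ref{lem:slope}. Hence $T_u(\Gamma)=0$ for $u>N+d$. To conclude, note that $K\simeq K\otimes\Gamma$ is a finite extension of copies of $\Gamma[j]$ with $0\le j\le d$.
\end{proof}

\begin{proposition}\label{prop:cycles}
If $T_u(K)=0$ for $u\gg0$, then $\fh$ is odd-finite.
\end{proposition}

\begin{proof}
Cycles representing the $x_\sigma$ define an exterior model of level $2$. A model of level $n$ is also of level $n+1$ if $\Ind_n\fh=0$. If $n$ is odd, it extends to a model of level $n+1$: represent a basis of $\Ind_n\fh$ by pairs $(w,z)$ as in Lemma \ref{lem:model}, and for each pair adjoin a variable $\xi$ with $d\xi=z$ and $f(\xi)=w$.

Suppose that $\Ind_r\fh\neq0$ for some even $r$, and take $r$ minimal. We obtain a model of level $r$. Choose $(w,z)$ such that $y:=[\bar w]$ is nonzero in $\Ind_r\fh$, choose a closed set $I$ with $z\in E_I$, and put $J:=I\cap\Sigma$. By Lemma \ref{lem:model}(3), the class $x_I\gamma_m(y)$ lifts to $\pi_{|J|+u}(H\otimes K)$ for some $u\ge rm$. For any finite $J'\supset J$, the image of this lift under the transition map reduces to $\pm x_{I\cup J'}\gamma_m(y)$ in $\fh$. This is nonzero by Lemma \ref{lem:hopf}(2). Hence $T_u(K)\neq0$, which is absurd for large $m$.

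So $\Ind\fh$ is concentrated in odd degrees, and we have compatible models of all levels. If there were infinitely many variables of degree at least $3$, we could choose a closed set $I$ containing at least $m$ of them. The same argument, applied to $x_I$, would give $T_u(K)\neq0$ for some $u\ge3m$. This is again absurd for large $m$.
\end{proof}

\section{The criterion}\label{sec:criterion}

We return to the setting of Section \ref{subsec:setting}. The main step only concerns large degrees.

\begin{theorem}\label{thm:asymptotic}
Let $B$ be an augmented animated algebra over a noetherian ring $A$. Suppose that $\Phi_n$ is surjective for all $n\ge N$. Then:
\begin{enumerate}
\item Condition \eqref{eq:V} holds, and $\Phi_n$ is bijective for $n\ge N$.
\item If $\chr k(\fp)>0$, then $b_i(\fp)=0$ for all $i>0$.
\item If $\chr k(\fp)=0$, then $b_i(\fp)=0$ for all odd $i$, and $\sum_{i>0}b_i(\fp)<\infty$.
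\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis and the conclusions are local. We may thus assume that $(A,\fm,k)$ is local and, by induction on its dimension, that the conclusions hold at all primes $\fp\ne\fm$. By Propositions \ref{prop:bounded} and \ref{prop:cycles}, the algebra $\pi_*(H\otimes k)$ is odd-finite. Proposition \ref{prop:field} gives (2) and (3) at $\fm$.

By Lemma \ref{lem:easy}, it remains to prove \eqref{eq:V} when $\chr k>0$. Fix $q$, and put $i_0:=\max(1,N-q)$. By induction, $\pi_i\Bigwedge^q_A\bL$ is torsion for all $i\ge i_0$. For these $i$ it is therefore isomorphic to $\pi_i(\Bigwedge^q_A\bL\otimes\Gamma)$, by Lemma \ref{lem:local}(1). By (2), the complex $\Bigwedge^q_A\bL\otimes k\simeq\Bigwedge^q_k(\bL\otimes k)$ is discrete. Hence $\sup(\Bigwedge^q_A\bL\otimes\Gamma)\le0$ by Lemma \ref{lem:local}(2), and we are done.
\end{proof}

\begin{theorem}\label{thm:criterion}
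For every augmented animated algebra $B$ over a noetherian ring $A$, conditions \textup{(1)--(4)} of Theorem \ref{thm:main} are equivalent.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial. Taking $N=0$, we get (2)$\Rightarrow$(3) from Theorem \ref{thm:asymptotic} and (3)$\Rightarrow$(1) from Lemma \ref{lem:easy}.

Each of (3) and (4) implies conclusions (2) and (3) of Theorem \ref{thm:asymptotic}, so we may assume those. If $\chr k(\fp)>0$, then $\Bigwedge^q(\bL\otimes k(\fp))$ is discrete for all $q$. If $\chr k(\fp)=0$, then its homotopy is the $q$-th exterior power of the evenly graded vector space $\pi_*(\bL\otimes k(\fp))$. In both cases
\[
\max_q\,\sup\Bigwedge^q(\bL\otimes k(\fp))=\sum_{i>0}i\,b_i(\fp),
\]
with the maximum attained at $q=\sum_{i>0}b_i(\fp)$. By parts (2) and (3) of Lemma \ref{lem:local}, all $\Bigwedge^q_A\bL$ are discrete if and only if this number is at most $\depth A_\fp$ for every $\fp$.
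\end{proof}

By Section \ref{subsec:setting}, this proves Theorem \ref{thm:main}. The same proof allows $R$, $P$ and $M$ to be animated.

\section{Maps of noetherian pre-log rings}\label{sec:noeth}

To deduce Theorems \ref{thm:noeth} and \ref{thm:finitetype}, we express Gabber's cotangent complex as an ordinary one. We then use Andr\'e's theorem \cite[XVI.17 and Suppl\'ement, Th\'eor\`eme 30]{And74b}, by which the following are equivalent for a map $S\to S'$ of noetherian rings: it is regular; $\pi_1(\bL_{S'/S}\otimes k(\fq))=0$ for all primes $\fq$ of $S'$; the complex $\bL_{S'/S}$ is a flat module in degree zero.

\subsection{Removing the log structures}
For a pre-log ring $(A,M,\alpha)$, put $A^\sharp:=A[M^\gp]$. This is a faithfully flat $A$-algebra. We make it a $\bZ[M]$-algebra by $m\mapsto\alpha(m)[m]$. The construction is modeled on the charts of Olsson's stack of log structures \cite{Ols03}.

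\begin{lemma}\label{lem:twist}
For a map of pre-log rings $(R,P)\to(A,M)$, consider the animated ring $C:=R^\sharp\otimes_{\bZ[P]}\bZ[M]$. Then $A^\sharp\otimes_A\bL_{(A,M)/(R,P)}\simeq\bL_{A^\sharp/C}$.
\end{lemma}

\begin{proof}
There is a natural map
\[
A^\sharp\otimes_A\Omega^1_{(A,M)/\bZ}\longrightarrow\Omega^1_{A^\sharp/\bZ[M]},\qquad da\mapsto da,\quad d\log m\mapsto-[m]^{-1}d[m].
\]
Let $(A,M)$ be free, so that $A=\bZ[X\sqcup Y]$ and $M$ is free on $X$. Then $A^\sharp=\bZ[M][Y][M^\gp]$, and the map takes a basis to a basis. By left Kan extension we obtain a natural equivalence $A^\sharp\otimes_A\bL_{(A,M)/\bZ}\simeq\bL_{A^\sharp/\bZ[M]}$ for all pre-log rings. Here we use that the derived group completion of a discrete commutative monoid is the usual one \cite[Appendix Q]{FM94}. Transitivity and base change now give
\[
A^\sharp\otimes_A\bL_{(A,M)/(R,P)}\simeq
\cofib\bigl(A^\sharp\otimes_{R^\sharp}\bL_{R^\sharp/\bZ[P]}\to\bL_{A^\sharp/\bZ[M]}\bigr)\simeq\bL_{A^\sharp/C}.\qedhere
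\]
\end{proof}

\begin{proposition}\label{prop:b1}
Let $(R,P)\to(A,M)$ be a map of noetherian pre-log rings with $b_1(\fp)=0$ for all $\fp$. Then $\pi_0\bL$ is flat, $\pi_1\bL=0$, and $\pi_i\bL$ is finitely generated for $i\ge2$.
\end{proposition}

\begin{proof}
Let $C$ be as in Lemma \ref{lem:twist}. The rings $R^\sharp$, $A^\sharp$ and $C_0:=\pi_0C$ are noetherian. The complex $\bL_{C_0/C}$ is $2$-connective. It has finitely generated homotopy, being the cofiber of the map $C_0\otimes_{\bZ[M]}\bL_{\bZ[M]/\bZ[P]}\to\bL_{C_0/R^\sharp}$, in which both cotangent complexes belong to finite type maps of noetherian rings. Consider the cofiber sequence
\[
A^\sharp\otimes_{C_0}\bL_{C_0/C}\longrightarrow A^\sharp\otimes_A\bL\longrightarrow\bL_{A^\sharp/C_0}.
\]
It shows that $\pi_1(\bL_{A^\sharp/C_0}\otimes k(\fq))=0$ for all primes $\fq$ of $A^\sharp$. By Andr\'e's theorem, the right-hand term is a flat module in degree zero. So it is $A^\sharp\otimes_A\pi_0\bL$, and the left-hand term is $A^\sharp\otimes_A\tau_{\ge1}\bL$. The claims follow by faithfully flat descent.
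\end{proof}

\begin{proposition}\label{prop:even}
Let $(R,P)\to(A,M)$ be a map of noetherian pre-log rings such that $\Phi_n$ is surjective for $n\gg0$. Then $\pi_0\bL$ is flat. For $i>0$, the module $\pi_i\bL$ is finitely generated projective, of rank $b_i(\fp)$ at $\fp$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:asymptotic}, $b_i(\fp)=0$ for all odd $i$ and all $\fp$, so Proposition \ref{prop:b1} applies. As $\pi_0\bL$ is flat, the minimal free resolution of $(\tau_{\ge1}\bL)_\fp$ has rank $b_i(\fp)$ in degree $i>0$. It is concentrated in even degrees, so its differential vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noeth}]
If $\bL$ is flat, then condition (4) of Theorem \ref{thm:main} holds. Conversely, if $\Phi_*$ is an isomorphism, then $\bL$ is discrete by Theorem \ref{thm:main} and flat by Proposition \ref{prop:even}. With Andr\'e's theorem, this proves (1).

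In (2), the modules $\pi_i\bL$ with $i>0$ are projective of constant rank by Proposition \ref{prop:even}. The ring $A$ has a prime of positive residue characteristic, where these ranks vanish by Theorem \ref{thm:asymptotic}(2). Hence $\bL$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finitetype}]
The module $\Omega^1$ is finitely generated. In (1), Proposition \ref{prop:gaps} gives $b_1(\fp)=0$ for all $\fp$. By Proposition \ref{prop:b1}, $\tau_{\le1}\bL$ is a projective module in degree zero. Gabber's and Olsson's cotangent complexes agree in this range \cite[Theorem 8.32]{Ols05}. The obstruction to lifting a map along a strict square-zero thickening of affine fine log schemes lies in $\Ext^1$ from the pullback of Olsson's complex to the ideal of the thickening \cite[Theorem 5.9]{Ols05}. This group vanishes, so the map is log smooth.

Since $\Omega^n=0$ for $n\gg0$, the groups $\logHH_n$ vanish for $n\gg0$ if and only if $\Phi_n$ is surjective for $n\gg0$. Thus (2) follows from Theorem \ref{thm:noeth}. In (3), the condition is necessary by Theorem \ref{thm:asymptotic}(3) and Proposition \ref{prop:even}, since a complex with projective homotopy is the sum of its shifted homotopy modules. It is sufficient because, over $\bQ$, it implies $\Bigwedge^q_A\bL=0$ once $q$ exceeds the total rank, and the remaining exterior powers are bounded.
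\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that all cases of Theorem \ref{thm:main}(4) occur, and that Theorem \ref{thm:noeth}(1) needs a noetherian source.

\begin{example}\label{ex:nonflat}
Let $i_1,\dots,i_c$ be positive even integers with $\sum_ji_j\le d$. Let $A_0$ be the localization of $\bQ[t_1,\dots,t_d]$ at the origin, and let $A_0=\check C^0\to\dots\to\check C^d$ be the \v{C}ech complex on the $t_i$. The cokernel $W_i$ of $\check C^{i-1}\to\check C^i$ has the flat resolution $\check C^0\to\dots\to\check C^i$. Hence $W_i\otimes_{A_0}\bQ\simeq\bQ[i]$. Away from the closed point the \v{C}ech complex is exact, so $W_i$ is flat there. Put $W:=\bigoplus_jW_{i_j}$, and choose an exact sequence
\[
0\longrightarrow U\longrightarrow F\longrightarrow W\longrightarrow0
\]
with $F$ free on a set $X$.

The positive homotopy of $U\otimes_{A_0}\bQ$ has a basis in the odd degrees $i_j-1$. Therefore $\sup(\Sym^qU\otimes_{A_0}\bQ)\le\sum_j(i_j-1)\le d$ for all $q$. As $U$ is flat away from the closed point, Lemma \ref{lem:local} shows that $R:=\Sym_{A_0}(U)$ is a discrete ring. Let $A$ be the localization of $\Sym_{A_0}(F)$ at the prime $(t_1,\dots,t_d)$. This is the local ring of $\bQ(X)[t_1,\dots,t_d]$ at the origin, so it is regular noetherian of dimension $d$. By transitivity,
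\[
\bL_{A/R}\simeq\cofib(A\otimes_{A_0}U\to A\otimes_{A_0}F)\simeq A\otimes_{A_0}W.
\]
This module is flat on the punctured spectrum, and $b_i(\fm)=\#\{j\mid i_j=i\}$ at the closed point. By Theorem \ref{thm:main}, the map $\Omega^*_{A/R}\to\HH_*(A/R)$ is an isomorphism, although $\Omega^1_{A/R}$ is not flat if $c>0$. For $c=1$ and $i_1=d=2$ we get $\Omega^1_{A/R}=H^2_\fm(A)$.
\end{example}

The second example separates the three parts of Theorem \ref{thm:finitetype}.

\begin{example}\label{ex:blowup}
Let $k$ be a field, and let $(k,\bN^2)$ be the log point on which both generators map to $0$. Let $A=k[y]$, with the pre-log structure $\bN^2\to A$ sending the generators to $0$ and $y$. The monoid map $(1,0)\mapsto(1,0)$, $(0,1)\mapsto(1,1)$ defines a map $(k,\bN^2)\to(A,\bN^2)$. It is a chart of the log blow-up, hence log \'etale.

The monoid map is an isomorphism on group completions. By \cite[Corollary 3.9]{BLPO}, $\bL$ is therefore the cotangent complex of $A$ over the derived quotient of $k[x,y]$ by the pair $(x,xy)$. That quotient is $\Sym_A(A[1])$, so $\bL\simeq A[2]$. Thus the map is not derived log smooth, while $\logHH_1=\logHH_2=0$. If $\chr k=0$, then $\logHH\simeq A\oplus A[3]$ is bounded. If $\chr k>0$, it is unbounded by Theorem \ref{thm:finitetype}(2).
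\end{example}

The last example shows that the hypothesis on $A$ cannot be dropped from Theorem \ref{thm:main}.

\begin{example}\label{ex:nonnoeth}
Let $R=\bF_2[t_1,t_2,\dots]$, and let $W=\bF_2[t_1^{-1},t_2^{-1},\dots]$ be the module of inverse polynomials. In one variable we have $\bF_2[t^{-1}]\otimes_{\bF_2[t]}\bF_2[t^{-1}]\simeq\bF_2[t^{-1}][1]$. Splitting off $n$ variables shows that $W\otimes_RW$ is $n$-connective for every $n$. So $W\otimes_RW\simeq0$.

Let $A=R\oplus W$ be the trivial square-zero extension. The normalized Hochschild complex has terms $A\otimes_RW^{\otimes n}$, so $\HH_1(A/R)=W$ and $\HH_n(A/R)=0$ for $n\ge2$. Hence $\Omega^1_{A/R}=W$ and $\Omega^n_{A/R}=0$ for $n\ge2$, and $\Phi_*$ is an isomorphism.

Suppose that $\bL_{A/R}$ and $\Bigwedge^2_A\bL_{A/R}$ were both discrete. Then $\Bigwedge^2_AW\simeq0$. The bar complex gives $W\otimes_AR\simeq W$, so $\Bigwedge^2_RW\simeq0$ by base change. Let $\phi$ be the Frobenius of $R$. The cofiber sequences
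\[
\Bigwedge^2_RW\to W\otimes_RW\to\Sym^2_RW,\qquad
\phi^*W\to\Sym^2_RW\to\Bigwedge^2_RW
\]
now give $\phi^*W\simeq0$. This is impossible, since $\phi$ is faithfully flat. So condition (1) of Theorem \ref{thm:main} holds, while condition (3) fails.
\end{example}

\end{document}
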